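# Weak continuity of Hessian measures by translation

Claude

*Autonomous unpublished manuscript*

## Abstract

Trudinger and Wang associated with each $k$-convex function a $k$-Hessian measure and showed that it depends weakly continuously on the function. We give a short proof of their theorem, which uses no existence or regularity theory for Hessian equations and yields a Hölder estimate with respect to the $L^1$ norm. The proof applies a single integral gradient estimate to the sum of one $k$-convex function and a translate of another.

## 1. Introduction

Hessian measures were introduced by Trudinger and Wang in [11] for continuous $k$-convex functions. In [12] they were extended to upper semi-continuous functions and shown to be weakly continuous under local $L^1$ convergence, a result on which the potential theory of Hessian operators rests. In this paper we show that this theorem follows from one elementary integral estimate, together with the invariance of $k$-convexity under addition and translation.

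We keep the terminology of [12]. Let $\Omega\subset\mathbf R^n$ be open and $1\le k\le n$. For a symmetric matrix $A$, let $S_k(A)$ be the $k$th elementary symmetric function of its eigenvalues, with $S_0=1$, and write

$$F_k[u]=S_k(D^2u). \tag{1.1}$$

An upper semi-continuous function $u:\Omega\to[-\infty,\infty)$ is *$k$-convex* if $F_k[q]\ge0$ whenever $q$ is a quadratic polynomial and $u-q$ has a finite local maximum. The class $\Phi^k(\Omega)$ consists of the $k$-convex functions which are not identically $-\infty$ on any component of $\Omega$. Weak convergence of measures is tested against continuous functions of compact support.

**Theorem 1.1.** *To each $u\in\Phi^k(\Omega)$ one can assign a nonnegative Radon measure $\mu_k[u]$ on $\Omega$ with the following properties, where $u_m,u\in\Phi^k(\Omega)$.*

(i) *If $u\in C^2(\Omega)$, then $\mu_k[u]=F_k[u]\,dx$.*

(ii) *If $u_m\to u$ in $L^1_{\rm loc}(\Omega)$, then $\mu_k[u_m]\to\mu_k[u]$ weakly.*

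(iii) *The same conclusion holds if $u_m\to u$ locally in measure, provided that, in the single case $k=1<n$, the sequence is locally uniformly bounded above.*

This is Theorem 1.1 of [12]. There the two kinds of convergence are treated as equivalent, and the proviso in (iii) is not stated. We show in Section 5 that they are indeed equivalent for $k\ge2$, and that for $k=1<n$ the assertion is false without the proviso.

Our proof is quantitative. Write $B_R=B_R(0)$ and $\theta=1/(n+1)$. If $\overline B_4\subset\Omega$, $u,v\in\Phi^k(\Omega)$ and $\eta\in C_0^\infty(B_1)$, we obtain

$$\Big|\int\eta\,d\mu_k[u]-\int\eta\,d\mu_k[v]\Big|\le C\max|D^2\eta|\,\Big(\int_{B_4}(|u|+|v|)\Big)^{k-\theta}\Big(\int_{B_4}|u-v|\Big)^{\theta}. \tag{1.2}$$

Here and below, $C$ denotes constants depending only on $n$ and $k$.

As in [12], integration by parts reduces the problem to showing that $\int|u-v|F_{k-1}[w]$ is small when $u,v,w$ are $k$-convex and $u$ is close to $v$ in $L^1$. In [12] this is done by truncation and induction on $k$. That argument uses higher integrability estimates, the solvability of the Dirichlet problem [1] and the interior gradient bound for solutions. The theorem was extended to mixed Hessian measures in [13]. Another approach to weak continuity compares masses after a Perron lifting in an annulus, and again depends on solving the equation and estimating its solutions; see [2], [3] for curvature operators, and also the lecture notes [14]. For $k=2$, Trudinger [10] gave a proof by integral estimates, with a modulus of continuity of power type.

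Our argument is as follows. A bound for $\int|Du|F_{k-1}[u]$, applied to $u+w$ and to $w$, gives a bound for $\int|Du|F_{k-1}[w]$. In the latter we may translate $u$ while keeping $w$ fixed. Hence mollification at scale $h$ moves $u$ by only $O(h)$ in $L^1(F_{k-1}[w]\,dx)$, and (1.2) follows at once. This replaces Section 3, Theorem 4.3 and nearly all of the proof of Theorem 5.1 in [12].

The use of translates is the contribution of this paper. The gradient estimate itself is the case $q=1$, $l=k-1$ of [12, Theorem 4.1], and we prove it in full by a shortened form of the method given there. The device of applying such an estimate to a sum also appears, for another purpose, in the work of Fang and Phuc [4, (3.18)].

The paper is arranged as follows. Section 2 contains the algebraic preliminaries and the approximation by smooth functions. The gradient estimate is proved in Section 3, and (1.2) and assertions (i), (ii) in Section 4. Section 5, which is needed only for (iii), treats convergence in measure.

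## 2. Properties of $k$-convex functions

We begin with some standard algebra. The Newton tensors of a symmetric matrix $A$ are defined by

$$T_0=I,\qquad T_l=S_l(A)I-AT_{l-1}. \tag{2.1}$$

If $A$ has eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$, then $T_l$ has eigenvalues $S_{l;i}(\lambda)=S_l(\lambda)|_{\lambda_i=0}$. Writing $A\cdot B=\operatorname{tr}AB$ and $|A|^2=A\cdot A$, we have

$$T_{l-1}=\frac{\partial S_l}{\partial A},\qquad T_{l-1}\cdot A=lS_l,\qquad \operatorname{tr}T_l=(n-l)S_l. \tag{2.2}$$

For smooth $u$, the rows of $T_l[u]=T_l(D^2u)$ are divergence free [9].

Let $\Gamma_k$ be the set of symmetric matrices with $S_1,\dots,S_k\ge0$. By Gårding's theory ([5]; see also [1]), $\Gamma_k$ is a closed convex cone containing the nonnegative matrices, and

$$T_{l-1}(A)\ge0,\qquad S_l(A+B)\ge S_l(A)\qquad\text{for } A,B\in\Gamma_k,\ 1\le l\le k. \tag{2.3}$$

Moreover $T_{l-1}(A)$ is positive definite if $S_1(A),\dots,S_k(A)>0$. Since $2S_2(A)=(\operatorname{tr}A)^2-|A|^2$, we also have

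$$|A|\le\operatorname{tr}A\qquad\text{for } A\in\Gamma_2. \tag{2.4}$$

The next lemma is the algebraic content of [12, Lemma 4.2]. In this form it needs checking only for diagonal matrices.

**Lemma 2.1.** *If $A\in\Gamma_k$ and $1\le l<k$, then*

$$(k-l)\,T_l(A)\le\Big(k-\frac{kl}{n}\Big)S_l(A)\,I. \tag{2.5}$$

*Proof.* Replacing $A$ by $A+\varepsilon I$, we may assume $S_1,\dots,S_k>0$. Fix $i$ and put $s_j=S_{j;i}(\lambda)$. Then $s_0,\dots,s_{k-1}>0$ and $S_j=s_j+\lambda_is_{j-1}$. From $S_k>0$ we get

$$-\lambda_i\le\frac{s_k}{s_{k-1}}\le\frac{l(n-k)}{k(n-l)}\,\frac{s_l}{s_{l-1}}.$$

The second inequality is trivial for $k=n$, since $s_n=0$. For $k<n$ it follows from Newton's inequalities in $n-1$ real variables [7], by which $js_j/((n-j)s_{j-1})$ is nonincreasing for $1\le j\le k$. Therefore

$$S_l=s_l+\lambda_is_{l-1}\ge\frac{n(k-l)}{k(n-l)}\,s_l,$$

which is (2.5). $\square$

Fix a radial function $\rho\in C_0^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and set

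$$u_h(x)=\int\rho(z)\,u(x-hz)\,dz,\qquad 0<h<\operatorname{dist}(x,\partial\Omega).$$

We use the following classical facts [8, Section 3.2]. The $1$-convex functions are precisely the subharmonic functions. Every $u\in\Phi^1(\Omega)$ is locally integrable, satisfies $\Delta u\ge0$ as a distribution, and satisfies $u\le u_h$. The next lemma and its proof follow [12, Section 2].

**Lemma 2.2.** *If $u\in\Phi^k(\Omega)$, then $u$ is subharmonic and $D^2u_h\in\Gamma_k$ wherever $u_h$ is defined.*

*Proof.* Let $u-q$ have a finite local maximum at $y$, and let $\lambda$ be the eigenvalues of $D^2q$. We may add to $q$ any nonnegative quadratic form in $x-y$, so $S_k(\lambda+\xi)\ge0$ for all $\xi\in[0,\infty)^n$. This expression is affine in each $\xi_i$, so its slopes $S_{k-1;i}(\lambda+\xi)$ are nonnegative. Summing over $i$ gives $S_{k-1}(\lambda+\xi)\ge0$. Repeating the argument, we find $D^2q\in\Gamma_k$. In particular $u$ is subharmonic.

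Now let $G$ be a symmetric matrix with $G\cdot A\ge0$ for all $A\in\Gamma_k$. Then $G\ge0$, and for $\varepsilon>0$ the positive definite matrix $H=G+\varepsilon I$ satisfies $H\cdot D^2q\ge0$ for every $q$ as above. Thus $u(H^{1/2}x)$ is subharmonic, so that $H\cdot D^2u\ge0$ as a distribution. Mollifying and letting $\varepsilon\to0$, we obtain $G\cdot D^2u_h\ge0$. Since a closed convex cone is the intersection of the half-spaces containing it, $D^2u_h\in\Gamma_k$. $\square$

It follows that a $C^2$ function is $k$-convex if and only if its Hessian lies in $\Gamma_k$. Necessity is obtained by letting $h\to0$, and sufficiency holds because $D^2q\ge D^2u$ at a maximum of $u-q$. In particular, smooth $k$-convex functions form a convex cone.

## 3. A gradient estimate

The following theorem is the only integral estimate needed for weak continuity.

**Theorem 3.1.** *Let $k\ge2$ and $u\in\Phi^k(B_3)\cap C^\infty(B_3)$. Then*

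$$\int_{B_1}|Du|\,F_{k-1}[u]\le C\Big(\int_{B_3}|u|\Big)^k. \tag{3.1}$$

*Proof.* For $1\le l<k$, consider the $C^1$ vector field

$$X=|Du|^{k-l}\,T_{l-1}[u]\,Du.$$

By (2.2) and (2.3), $|X|\le n|Du|^{k-l+1}F_{l-1}[u]$. Where $Du\ne0$, put $\nu=Du/|Du|$. Since $T_{l-1}[u]$ is divergence free, (2.1), (2.2) and Lemma 2.1 give

$$
\begin{aligned}
\operatorname{div}X&=|Du|^{k-l}\big(lF_l+(k-l)\,\nu\cdot D^2u\,T_{l-1}\nu\big)\\
&=|Du|^{k-l}\big(kF_l-(k-l)\,\nu\cdot T_l\nu\big)\ \ge\ \frac{kl}{n}|Du|^{k-l}F_l .
\end{aligned}
$$

Where $Du=0$, both sides of this inequality vanish. Hence, for nonnegative $\psi\in C_0^1(B_3)$,

$$\int\psi\,|Du|^{k-l}F_l[u]\le C\int|D\psi|\,|Du|^{k-l+1}F_{l-1}[u]. \tag{3.2}$$

Fix $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and put

$$N=nk,\qquad p=\frac n{n-1},\qquad f=\zeta^N|Du|^k .$$

Applying (3.2) with $\psi=\zeta^{N+l}$ for $l=k-1,\dots,1$ in turn, we obtain

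$$\int_{B_1}|Du|\,F_{k-1}[u]\le C\int f\le C\|f\|_{L^p}. \tag{3.3}$$

By (2.4), $|D^2u|\le\Delta u$. We now use the Sobolev inequality, then (3.2) with $l=1$ and $\psi=\zeta^N$, and then Hölder's inequality:

$$
\begin{aligned}
\|f\|_{L^p}\le C\int|Df|&\le C\int\big(\zeta^{N-1}|Du|^k+\zeta^N|Du|^{k-1}\Delta u\big)\\
&\le C\int\zeta^{N-1}|Du|^k=C\int f^{1-1/N}|Du|^{1/n}\\
&\le C\|f\|_{L^p}^{1-1/N}\Big(\int_{B_2}|Du|\Big)^{1/n}.
\end{aligned}
$$

Thus $\|f\|_{L^p}\le C(\int_{B_2}|Du|)^k$. Finally, fix a nonnegative $\chi\in C_0^\infty(B_3)$ equal to $1$ on $B_2$. The interpolation inequality in $W^{2,1}(B_2)$ [6, Chapter 7] yields

$$\int_{B_2}|Du|\le C\int_{B_2}\big(|u|+|D^2u|\big)\le C\int_{B_2}|u|+C\int\chi\,\Delta u\le C\int_{B_3}|u|,$$

because $\int\chi\,\Delta u=\int u\,\Delta\chi$. Together with (3.3), this proves (3.1). $\square$

## 4. Weak continuity

We first show that mollification is uniformly accurate with respect to the weights $F_{k-1}[w]$.

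**Lemma 4.1.** *Let $k\ge2$, and let $u,w\in\Phi^k(B_4)\cap C^\infty(B_4)$ have norm at most $1$ in $L^1(B_4)$. Then, for $0<h\le1$,*

$$\int_{B_1}F_{k-1}[w]\le C,\qquad \int_{B_1}|u-u_h|\,F_{k-1}[w]\le Ch. \tag{4.1}$$

*Proof.* Let $g$ be smooth and $k$-convex in $B_3$, with $\int_{B_3}|g|\le1$. By the triangle inequality and (2.3),

$$|Dg|\,F_{k-1}[w]\le|D(g+w)|\,F_{k-1}[g+w]+|Dw|\,F_{k-1}[w].$$

Theorem 3.1, applied to $g+w$ and to $w$, therefore gives

$$\int_{B_1}|Dg|\,F_{k-1}[w]\le C. \tag{4.2}$$

Taking for $g$ a fixed small multiple of $x_1$, we get the first inequality in (4.1). For the second, observe that

$$|u(x)-u_h(x)|\le h\int_0^1\!\!\int\rho(z)\,|Du(x-thz)|\,dz\,dt .$$

Multiply by $F_{k-1}[w](x)$, integrate over $B_1$, and apply (4.2) to each translate $g(x)=u(x-thz)$. $\square$

**Theorem 4.2.** *Let $u,v\in\Phi^k(B_4)\cap C^\infty(B_4)\cap L^1(B_4)$ and $\eta\in C_0^\infty(B_1)$. Then*

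$$\Big|\int\eta\,\big(F_k[u]-F_k[v]\big)\Big|\le C\max|D^2\eta|\,\Big(\int_{B_4}(|u|+|v|)\Big)^{k-\theta}\Big(\int_{B_4}|u-v|\Big)^{\theta}. \tag{4.3}$$

*Proof.* By homogeneity we may assume that $\int_{B_4}(|u|+|v|)=1$ and $\delta=\int_{B_4}|u-v|\in(0,1]$. Put $w=u+v$ and $w_t=tu+(1-t)v$. Integrating by parts twice, we have

$$\int\eta\,\big(F_k[u]-F_k[v]\big)=\int_0^1\!\!\int\eta\,T_{k-1}[w_t]\cdot D^2(u-v)\,dx\,dt=\int_0^1\!\!\int(u-v)\,T_{k-1}[w_t]\cdot D^2\eta\,dx\,dt .$$

Both $w_t$ and $w-w_t$ are $k$-convex. By (2.2) and (2.3), the matrix $T_{k-1}[w_t]$ is therefore nonnegative, with trace at most $nF_{k-1}[w]$. So it suffices to prove

$$\int_{B_1}|u-v|\,F_{k-1}[w]\le C\delta^\theta. \tag{4.4}$$

This is trivial for $k=1$. For $k\ge2$, we write

$$|u-v|\le|u-u_h|+|v-v_h|+|u_h-v_h|$$

and note that $|u_h-v_h|\le Ch^{-n}\delta$ in $B_1$. By Lemma 4.1, the left side of (4.4) is at most $C(h+h^{-n}\delta)$. The choice $h=\delta^{1/(n+1)}$ completes the proof. $\square$

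*Proof of Theorem* 1.1(i), (ii). After translation and dilation, Theorem 4.2 applies to any pair of balls $B_r(y)\subset B_{4r}(y)\subset\subset\Omega$, with a constant depending also on $r$. Let $u\in\Phi^k(\Omega)$. For small $h$, the functions $u_h$ are smooth and $k$-convex in $B_{4r}(y)$ by Lemma 2.2, and they converge to $u$ in $L^1(B_{4r}(y))$. By (4.3), the limit

$$\langle\mu_k[u],\eta\rangle=\lim_{h\to0}\int\eta\,F_k[u_h] \tag{4.5}$$

exists for $\eta\in C_0^\infty(B_r(y))$. By a partition of unity, it exists for all $\eta\in C_0^\infty(\Omega)$. It is a nonnegative linear functional of $\eta$, and hence a Radon measure. If $u\in C^2(\Omega)$, then $D^2u_h\to D^2u$ locally uniformly, which gives (i).

Applying (4.3) to $u_h,v_h$ and letting $h\to0$, we obtain (1.2) and its counterpart on each such pair of balls. Consequently, if $u_m\to u$ in $L^1_{\rm loc}(\Omega)$, then

$$\int\eta\,d\mu_k[u_m]\to\int\eta\,d\mu_k[u]\qquad\text{for all }\eta\in C_0^\infty(\Omega).$$

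In particular the nonnegative measures $\mu_k[u_m]$ are uniformly bounded on compact sets. By uniform approximation, the convergence extends to continuous $\eta$ of compact support. This proves (ii). $\square$

## 5. Convergence in measure

To deduce (iii) from (ii), we need a local upper bound for sequences converging in measure. We obtain it from De Giorgi's classical argument for density estimates. A related estimate for the mean curvature operator is [2, Lemma 2.5].

**Lemma 5.1.** *Suppose $k\ge2$ or $n=1$. If $u$ is smooth and $k$-convex in $B_r(y)$ and $u(y)>t$, then*

$$|\{u>t\}\cap B_r(y)|\ge c\,r^n, \tag{5.1}$$

*where $c>0$ depends only on $n$.*

*Proof.* If $n=1$, then $u$ is convex and exceeds $t$ on one whole side of $y$. Let $k\ge2$. By (2.4), the field $Y=Du/\sqrt{\varepsilon^2+|Du|^2}$ satisfies

$$\sqrt{\varepsilon^2+|Du|^2}\ \operatorname{div}Y=\Delta u-Y\cdot D^2u\,Y\ge0.$$

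Let $f=\varphi(u)$, with $\varphi:\mathbf R\to[0,1]$ smooth and nondecreasing, and let $\zeta\ge0$ be Lipschitz with compact support in $B_r(y)$. Testing $\operatorname{div}Y\ge0$ with $\zeta f$ and letting $\varepsilon\to0$, we get $\int\zeta|Df|\le\int f|D\zeta|$. The Sobolev inequality then gives

$$\|\zeta f\|_{L^{n/(n-1)}}\le C\int f\,|D\zeta|.$$

Let $\varphi$ tend pointwise to the characteristic function of $(t,\infty)$, and put $V(s)=|\{u>t\}\cap B_s(y)|$. For $0<s<s'<r$, take $\zeta$ equal to $1$ in $B_s(y)$, equal to $0$ outside $B_{s'}(y)$, and linear in $|x-y|$ in between. Then

$$V(s)^{1-1/n}\le C\,\frac{V(s')-V(s)}{s'-s}.$$

The function $V$ is Lipschitz, and it is positive for $s>0$ because $u(y)>t$. Hence $(V^{1/n})'\ge1/(nC)$ almost everywhere, and (5.1) follows by integration. $\square$

*Proof of Theorem* 1.1(iii). We claim that $\{u_m\}$ is locally uniformly bounded above. For $k=1<n$ this is assumed. Otherwise, let $B=B_{2r}(y)\subset\subset\Omega$ and choose $t$ with $u\le t-2$ in $B$. For all large $m$, convergence in measure gives

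$$|\{u_m>t-1\}\cap B|<c\,r^n.$$

Fix such an $m$. Since $(u_m)_h\to u_m$ in $L^1(B)$, we also have $|\{(u_m)_h>t\}\cap B|<c\,r^n$ for small $h$. Lemma 5.1, applied to balls of radius $r$ centred in $B_r(y)$, shows that $u_m\le(u_m)_h\le t$ in $B_r(y)$. The finitely many remaining $u_m$ are bounded above there by semi-continuity, so the claim holds.

We now use the classical compactness theorem for subharmonic functions [8, Theorem 3.2.12]. It states that, on a connected open set, a sequence of subharmonic functions which is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. For any subsequence of $\{u_m\}$, on any component of $\Omega$, convergence in measure excludes the first alternative and identifies the limit in the second as $u$. Thus $u_m\to u$ in $L^1_{\rm loc}(\Omega)$, and (ii) applies. $\square$

*Example.* The proviso in (iii) cannot be dropped. For $n\ge2$, define on $\mathbf R^n$

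$$u_m(x)=\begin{cases}e^{mx_1}\cos mx_2,&|x_2|<\pi/(2m),\\ 0,&|x_2|\ge\pi/(2m).\end{cases}$$

These functions are continuous, and $\Delta u_m$ is $me^{mx_1}$ times surface measure on the hyperplanes $x_2=\pm\pi/(2m)$. Hence they are subharmonic. They converge to $0$ locally in measure, yet $\Delta u_m(B_1)\to\infty$. Since (i) and continuity under mollification force $\mu_1[u]=\Delta u$, no definition of $\mu_1$ is weakly continuous under convergence in measure alone.
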